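# A short proof of the limit theorems for the entropy production of dissipative diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xiong and Xu proved a central limit theorem (CLT), a moderate deviation principle (MDP) and a law of the iterated logarithm (LIL) for the sample entropy production rate of a diffusion with Lipschitz dissipative drift. We give a short proof that uses no spectral theory, hyperboundedness or Dirichlet forms. The CLT and the MDP follow from a scalar recursion for the Laplace transform, and the LIL from the Brownian one. The proof treats absolutely continuous and deterministic initial conditions together, and it needs a weaker dissipativity assumption.

## 1. Introduction

### The theorem

Consider the equation
$$dX_t=B(X_t)\,dt+\sigma\,dW_t$$
on $\mathbb R^d$, where $\sigma$ is an invertible matrix and $B$ is Lipschitz. Assume that, for some $k>0$ and $K_0\ge0$,
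$$\langle B(x),x\rangle\le K_0-k|x|^2,\qquad x\in\mathbb R^d. \tag{D}$$
Write $L$ for the generator, $P_t$ for the semigroup, and $\mathbb P_\nu,\mathbb P_x$ for the laws of the process started from $\nu$ or from $x$.

As in [WXX], the statement presupposes a standard fact [BKRS, Chapters 1–2]: there is an invariant probability measure $\mu$, and it has a continuous, strictly positive density $\rho$ that lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$. (Uniqueness of $\mu$ follows from Lemma 3 below.)

Put $\psi=2\sigma^{-1}B-\sigma^*\nabla\log\rho$. The sample entropy production rate [WXX, (1.7)] and its stationary mean are
$$\mathscr R_t=\frac1t\int_0^t\langle\psi(X_s),dW_s\rangle+\frac1{2t}\int_0^t|\psi(X_s)|^2ds,\qquad \mathscr R=\tfrac12\mu(|\psi|^2).$$
Let $S_t=t(\mathscr R_t-\mathscr R)$, with $S_0=0$. Call a family $\mathcal N$ of initial laws *admissible* if $\sup_{\nu\in\mathcal N}\nu(e^{\varepsilon|x|^2})<\infty$ for some $\varepsilon>0$.

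**Theorem.** *Let $B$ be Lipschitz and satisfy* (D)*, and let $\mathcal N$ be admissible.*

**(a)** *For some $\varepsilon>0$ we have $\mu\big(e^{\varepsilon(|x|^2+|B|^2+|\nabla\log\rho|^2)}\big)<\infty$. The limit $\delta=\lim_{t\to\infty}t^{-1}\mathbb E_\mu S_t^2$ exists and is finite.*

**(b)** *For every bounded continuous $f$, $\ \mathbb E_\nu f(S_t/\sqrt t)\to\int f\,dN(0,\delta)$ as $t\to\infty$, uniformly in $\nu\in\mathcal N$.*

**(c)** *Suppose $\lambda(t)\to\infty$ and $\lambda(t)/\sqrt t\to0$. For every Borel set $E\subset\mathbb R$,*
$$\liminf_{t\to\infty}\,\inf_{\nu\in\mathcal N}\frac1{\lambda(t)^2}\log\mathbb P_\nu\Big(\frac{S_t}{\lambda(t)\sqrt t}\in E\Big)\ge-\inf_{y\in E^\circ}\frac{y^2}{2\delta},$$
$$\limsup_{t\to\infty}\,\sup_{\nu\in\mathcal N}\frac1{\lambda(t)^2}\log\mathbb P_\nu\Big(\frac{S_t}{\lambda(t)\sqrt t}\in E\Big)\le-\inf_{y\in\bar E}\frac{y^2}{2\delta}.$$
*If $\delta=0$, the rate function is $0$ at $y=0$ and $+\infty$ elsewhere.*

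**(d)** *For every initial law $\nu$, $\mathbb P_\nu$-almost surely,*
$$\limsup_{t\to\infty}\frac{S_t}{\sqrt{2t\log\log t}}=\sqrt\delta,\qquad\liminf_{t\to\infty}\frac{S_t}{\sqrt{2t\log\log t}}=-\sqrt\delta.$$

This contains both the main theorem of [WXX] (Theorem 1.1) and its extension to fixed starting points (Theorem 1.2). The assumption there is
$$\langle B(x)-B(y),x-y\rangle\le\kappa|x-y|-K|x-y|^2\quad\text{for all }x,y,$$
and taking $y=0$ gives (D). The families of initial laws there are $\{\delta_x:|x|\le l\}$ and $\{\nu:\mu((d\nu/d\mu)^p)\le l\}$ with $p>1$. The first is clearly admissible. The second is admissible by (a) and Hölder's inequality: with $q=p/(p-1)$,
$$\nu(e^{\varepsilon|x|^2})\le l^{1/p}\mu(e^{q\varepsilon|x|^2})^{1/q}.$$

### Previous work

R. Wang and Xu [WX] treated Ornstein–Uhlenbeck processes. The only proof of the nonlinear case that I know is the original one of F.-Y. Wang, Xiong and Xu [WXX].

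That proof first establishes a dimension-free Harnack inequality and an integration by parts formula. It deduces the exponential integrability, heat kernel bounds and hyperboundedness, and it uses Dirichlet forms to show that the eigenvalue $1$ is simple. The variance limit, the CLT and the MDP are then quoted from Wu [Wu], whose argument rests on Kato's analytic perturbation theory. The LIL takes a separate blocking argument of several pages.

Later, Raquépas [R] and Ge [Ge] obtained large deviations for entropy production, for smoother drifts and under other hypotheses. They use the spectral theory of Feynman–Kac semigroups, as does the general theory of Kontoyiannis and Meyn [KM].

### What is new

The contribution is the proof, which has three parts.

1. The pointwise bound $|\nabla\log\rho(x)|\le C(1+|x|)$ lets us do everything with the single weight $V=e^{\varepsilon|x|^2}$. No heat kernel or $L^p$–$L^q$ estimates are needed, and point masses need no separate treatment.
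2. The tilted kernel $Q$ satisfies $Q(V-A)\le\frac12(V-A)$ for a constant $A$. This one-line inequality replaces perturbation theory. It turns a second-order Taylor expansion into an estimate of $\mathbb E_\nu e^{\theta S_t}$ valid for all times (Proposition 4).
3. The first coefficient of that expansion gives a martingale close to $S$. The LIL follows by a time change.

The weaker hypothesis (D) and the wider class of initial laws are by-products.

The individual devices are classical.

- Bounds like Lemma 1 appear for smoother drifts in [MPR], and the lemma could also be obtained by rescaling the elliptic Harnack inequality and interior estimates. We prove it directly, by a doubling argument as in [PQS].
- Lemma 3 is Harris's theorem. We include a short proof following Hairer and Mattingly [HM], with the simplest form of coupling by change of measure [ATW].
- Section 3 uses a perturbed test function [PSV]. Moment bounds for normalized positive semigroups, like (8) below, also occur in [BCGM].
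- Section 4 uses Gordin's martingale approximation [Go], a familiar route to the LIL [B].

Beyond the fact about $\mu$ stated above, the proof uses only textbook results: Itô calculus and the Brownian LIL [KS], potential theory of the Laplacian [GT, Chapters 2 and 4], Birkhoff's ergodic theorem, and two theorems on Laplace transforms recalled in Section 3.

**Conventions.** We work on path space, with shifts $\tau_t$. We use the usual version of $S$, common to all initial laws, for which $S_{t+s}=S_t+S_s\circ\tau_t$ almost surely. Constants $C$ may change from line to line. They never depend on $x$, $t$, $n$, $\theta$, or the choice of $\nu\in\mathcal N$.

## 2. Three estimates

**Lemma 1.** *The density $\rho$ is $C^1$, and $|\nabla\log\rho(x)|\le C(1+|x|)$. Hence $|\psi(x)|\le C(1+|x|)$.*

*Proof.* We use only that $B$ is Lipschitz, so after a linear change of variables we may assume $\sigma=I$. Invariance of $\mu$ gives, in the sense of distributions,
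$$\Delta\rho=2\langle B,\nabla\rho\rangle+2\rho\operatorname{div}B .$$
The right side lies in $L^p_{\rm loc}$ with $p>d$. So $\rho$ is locally the Newtonian potential of an $L^p$ function plus a harmonic function, and is therefore $C^1$. Thus $G=|\nabla\log\rho|$ is continuous, and
$$|\Delta\rho(x)|\le C\big((1+|x|)G(x)+1\big)\rho(x)\quad\text{a.e.}\tag{1}$$

For a ball $U$ with centre $x$ and radius $s$ we have
$$|\nabla\rho(x)|\le\frac ds\,\rho(x)+Cs\,\|\Delta\rho\|_{L^\infty(U)}.\tag{2}$$
Indeed, write $\rho=h+g$, where $g$ is the Green potential with $\Delta g=\Delta\rho$ in $U$ and $g=0$ on $\partial U$. Then $h$ is harmonic and positive, so the mean value property gives $|\nabla h(x)|\le(d/s)h(x)$. The Green function and its gradient are integrable, so scaling gives $|g(x)|+s|\nabla g(x)|\le Cs^2\|\Delta\rho\|_{L^\infty(U)}$. These two bounds prove (2).

Let $a\ge2d$, and call $x$ *bad* if $G(x)>a(1+|x|)$. Let $x$ be bad, put $m=G(x)$, and take $s=2d/m\le1$. Suppose that $G\le2m$ on $U$. Then $\rho\le e^{4d}\rho(x)$ on $U$, so (1) gives $\|\Delta\rho\|_{L^\infty(U)}\le C(1+|x|)\,m\,\rho(x)$. Dividing (2) by $\rho(x)$ yields
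$$m\le m/2+C_1(1+|x|),$$
with $C_1$ independent of $a$. Choose $a=\max(2d,2C_1)$. The last inequality then contradicts the badness of $x$.

So within distance $2d/G(x)\le1$ of any bad point $x$ there is a point $x'$ with $G(x')>2G(x)$. This point is bad too, because $1+|x'|\le2(1+|x|)$. Starting from one bad point, we would obtain a sequence with $G(x_n)\ge2^n\cdot2d$ and $|x_{n+1}-x_n|\le2^{-n}$. This is impossible, since $G$ is bounded on bounded sets. Hence there are no bad points. ∎

Let $\varepsilon_0=k/(2\|\sigma\|^2)$. Fix $\varepsilon\in(0,\varepsilon_0]$ and put $V(x)=e^{\varepsilon|x|^2}$.

**Lemma 2.** *There are constants $b,r>0$ such that*
$$P_tV\le e^{-t}V+b\quad(t\ge0),\qquad\mu(V)\le b,\tag{3}$$
$$\mathbb E_x\big[e^{r|S_s|}V(X_s)\big]\le CV(x)\quad(0\le s\le1).\tag{4}$$

*Proof.* By (D),
$$LV/V=2\varepsilon\langle B,x\rangle+\varepsilon\operatorname{tr}(\sigma\sigma^*)+2\varepsilon^2|\sigma^*x|^2\le C-\varepsilon k|x|^2 .$$
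Hence $LV\le b-V$ for some $b>0$. Itô's formula and Fatou's lemma give the first bound in (3). By invariance, $\mu(V\wedge n)\le\mu\big((e^{-t}V+b)\wedge n\big)$. Letting $t\to\infty$ and then $n\to\infty$ gives the second. In particular $\mathscr R<\infty$, by Lemma 1.

By Itô's formula, the drift of $e^{\theta S_t}V(X_t)$ is this same process multiplied by the value at $X_t$ of
$$LV/V+\tfrac12(\theta+\theta^2)|\psi|^2-\theta\mathscr R+2\theta\varepsilon\langle\psi,\sigma^*x\rangle .$$
For $|\theta|\le1$, Lemma 1 bounds this by $C-\varepsilon k|x|^2+C|\theta|(1+|x|^2)$. For $\theta=\pm r$ with $r$ small, it is therefore at most a constant $C_2$. So $e^{-C_2t\pm rS_t}V(X_t)$ are positive local supermartingales, hence supermartingales. Adding their expectations gives (4). ∎

Lemma 1 and (3) prove the integrability assertion in (a).

Write $P=P_1$. Let $\mathcal B$ be the Banach space of Borel functions with $\|f\|=\sup|f|/V<\infty$.

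**Lemma 3.** *There is $\gamma<1$ such that $\|P^nf-\mu(f)\|\le C\gamma^n\|f\|$ for all $f\in\mathcal B$. Consequently the equation $g-Pg=f-\mu(f)$ has the solution $g=\sum_{n\ge0}(P^nf-\mu(f))\in\mathcal B$.*

*Proof.* We first bound from below the mass $\alpha(x,y)$ of $P(x,\cdot)\wedge P(y,\cdot)$. Under $\mathbb P_x$, the process $Y_s=X_s+(1-s)(y-x)$ has $Y_0=y$ and $Y_1=X_1$. It solves our equation with $dW_s$ replaced by $dW_s+\eta_s\,ds$, where
$$\eta_s=\sigma^{-1}\big(B(X_s)-B(Y_s)+x-y\big),\qquad|\eta_s|\le C|x-y|.$$
Girsanov's theorem and the Cauchy–Schwarz inequality give $P(y,E)^2\le e^{C|x-y|^2}P(x,E)$ for all Borel sets $E$. Since $p^2+1-p\ge\frac34$ for all real $p$,
$$\alpha(x,y)=\inf_E\{P(x,E)+1-P(y,E)\}\ge\tfrac34e^{-C|x-y|^2}.$$

Write $v=V(x)+V(y)\ge2$. The set of pairs with $v\le8b$ is bounded, so we can choose $H>0$ with $H\alpha(x,y)\ge2b$ on that set. Define
$$[f]=\sup_{x,y}\frac{|f(x)-f(y)|}{H+v}\le\|f\| .$$
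If $[f]\le1$, a maximal coupling of $P(x,\cdot)$ and $P(y,\cdot)$, together with (3), gives
$$|Pf(x)-Pf(y)|\le H(1-\alpha(x,y))+\tfrac12v+2b\le H+\tfrac34v\le\gamma(H+v),$$
where $\gamma=(H+\frac32)/(H+2)$. The middle inequality holds because $2b\le H\alpha(x,y)$ if $v\le8b$, and $2b\le v/4$ otherwise.

Thus $[P^nf]\le\gamma^n\|f\|$. Integrating over $y$ against $\mu$ gives $|P^nf(x)-\mu(f)|\le\gamma^n\|f\|(H+V(x)+b)$. ∎

## 3. The Laplace transform, and proof of (a)–(c)

From now on take $\varepsilon\le\varepsilon_0/2$ so small that $\sup_{\mathcal N}\nu(V)<\infty$. Lemma 2, applied with $2\varepsilon$, shows that $\mathcal B\subset L^2(\mu)$.

By (4), the functions $x\mapsto\mathbb E_x[S_1^{\,i}f(X_1)]$ belong to $\mathcal B$ for all $f\in\mathcal B$ and all integers $i\ge0$. Since $\mathbb E_\mu S_1=0$, Lemma 3 gives $u\in\mathcal B$ with
$$u(x)-Pu(x)=\mathbb E_xS_1 .$$
Define
$$D=S_1+u(X_1)-u(X_0),\qquad\delta=\mathbb E_\mu D^2<\infty .$$
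Neither $u$ nor $\delta$ depends on $\varepsilon$. We have $\mathbb E_xD=0$ for all $x$, so $D$ is orthogonal to $u(X_0)$ in $L^2(\mathbb P_\mu)$. Therefore
$$\delta=\mathbb E_\mu\big(S_1+u(X_1)\big)^2-\mu(u^2)=\mathbb E_\mu\big[S_1^2+2S_1u(X_1)\big].$$
So Lemma 3 also gives $w\in\mathcal B$ with
$$w(x)-Pw(x)=\mathbb E_x\big[\tfrac12S_1^2+S_1u(X_1)\big]-\tfrac12\delta .$$

**Proposition 4.** *There is $\theta_0>0$ such that, for all $|\theta|\le\theta_0$, $t\ge0$ and $\nu\in\mathcal N$,*
$$\Big|\log\mathbb E_\nu e^{\theta S_t}-\tfrac12\delta\theta^2t\Big|\le C\big(|\theta|+t|\theta|^3\big).$$

*Proof.* For $|\theta|\le r/2$, let $Qf(x)=\mathbb E_x[e^{\theta S_1}f(X_1)]$. This is a positive operator on $\mathcal B$. By the Markov property,
$$Z_n:=\mathbb E_\nu e^{\theta S_n}=\nu(Q^n1).$$

*Step 1: Taylor expansion.* For $j=1,2,3$ we have $\big|e^{\theta y}-\sum_{i<j}(\theta y)^i/i!\big|\le C|\theta|^je^{r|y|}$. So (4) gives, for each fixed $f\in\mathcal B$ and uniformly in $s\in[0,1]$,
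$$\mathbb E_x\big[e^{\theta S_s}f(X_s)\big]=\sum_{i<j}\frac{\theta^i}{i!}\mathbb E_x\big[S_s^{\,i}f(X_s)\big]+O\big(|\theta|^jV(x)\big).\tag{5}$$
Put $\varphi=1+\theta u+\theta^2w$. Apply (5) with $s=1$ to $1,u,w$, taking $j=3,2,1$ respectively. The equations for $u$ and $w$ then give
$$Q\varphi=\varphi+\tfrac12\delta\theta^2+O(|\theta|^3V).\tag{6}$$

*Step 2: control of the errors under iteration.* Let $A=\max\{2b,\sup_{\mathcal N}\nu(V)\}$. By (3) and (5) with $j=1$, for all small enough $|\theta|$,
$$Q(V-A)\le(e^{-1}+C|\theta|)V+b-A\le\tfrac12(V-A).\tag{7}$$
Since $Q$ is positive, this iterates to $\nu\big(Q^n(V-A)\big)\le2^{-n}(\nu(V)-A)\le0$. That is, $\nu(Q^nV)\le AZ_n$. Hence
$$|\nu(Q^nf)|\le A\|f\|\,Z_n\qquad(f\in\mathcal B,\ n\ge0).\tag{8}$$

*Step 3: a scalar recursion.* Let $F_n=\nu(Q^n\varphi)$. By (8), $F_n=Z_n(1+O(|\theta|))$, which is positive for small $|\theta|$. By (6) and (8),
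$$F_{n+1}=F_n+\big(\tfrac12\delta\theta^2+O(|\theta|^3)\big)Z_n=F_n\big(1+\tfrac12\delta\theta^2+O(|\theta|^3)\big).$$
Take logarithms and sum, using $Z_0=1$. This gives
$$\log Z_n=\tfrac12\delta\theta^2n+O(|\theta|+n|\theta|^3).$$
Finally, let $t=n+s$ with $0\le s<1$. By (5), $\mathbb E_xe^{\theta S_s}=1+O(|\theta|V(x))$. The Markov property and (8) give $\mathbb E_\nu e^{\theta S_t}=Z_n(1+O(|\theta|))$, which completes the proof. ∎

We use two standard facts about real random variables $Y_n$.

- **Curtiss** [C]. If $\mathbb Ee^{zY_n}\to\mathbb Ee^{zY}<\infty$ for all real $z$, then $Y_n\to Y$ in law.
- **Gärtner–Ellis** [DZ, Theorem 2.3.6]. Suppose that $a_n\to\infty$ and $a_n^{-1}\log\mathbb Ee^{a_nzY_n}\to\Lambda(z)$ for all real $z$, with $\Lambda$ finite and differentiable. Then $(Y_n)$ satisfies the large deviation principle with speed $a_n$ and rate function $\sup_z(zy-\Lambda(z))$.

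*Proof of* (a)–(c). Fix $z\in\mathbb R$. Let $\lambda=\lambda(t)$ be either identically $1$ or as in (c). Proposition 4 with $\theta=z\lambda/\sqrt t$ gives
$$\frac1{\lambda^2}\log\mathbb E_\nu\exp\Big(\lambda^2z\,\frac{S_t}{\lambda\sqrt t}\Big)=\frac{\delta z^2}2+O\Big(\frac{|z|}{\lambda\sqrt t}+\frac{|z|^3\lambda}{\sqrt t}\Big)\longrightarrow\frac{\delta z^2}2$$
along every sequence $(t_n,\nu_n)$ with $t_n\to\infty$ and $\nu_n\in\mathcal N$.

Along such a sequence, Curtiss's theorem gives the CLT when $\lambda\equiv1$, and the Gärtner–Ellis theorem gives the bounds in (c) in the other case. Both apply when $\delta=0$. Since the sequence is arbitrary, (b) and (c) hold with the stated uniformity.

Now take $\mathcal N=\{\mu\}$, $\lambda\equiv1$ and $z=\pm1$. Then $\mathbb E_\mu e^{|S_t|/\sqrt t}$ is bounded for large $t$, so $S_t^2/t$ is uniformly integrable for large $t$. By (b), $\mathbb E_\mu S_t^2/t\to\delta$. This completes (a). ∎

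## 4. Proof of (d)

We first work under $\mathbb P_\mu$, with the augmented natural filtration $(\mathcal F_t)$.

**Ergodicity.** Let $\xi,\zeta$ be bounded functionals of the path, with $\xi$ being $\mathcal F_j$-measurable, and put $f(x)=\mathbb E_x\zeta$. By Lemma 3,
$$\mathbb E_\mu[\xi\cdot\zeta\circ\tau_n]=\mathbb E_\mu[\xi\,P^{n-j}f(X_j)]\to\mathbb E_\mu\xi\;\mathbb E_\mu\zeta .$$
So $\tau_1$ is mixing, hence ergodic.

**A martingale that satisfies the LIL.** Let $M_s=\mathbb E_\mu[D\mid\mathcal F_s]$ for $s\in[0,1]$, so that $M_0=0$ and $M_1=D$. The filtration is generated by $X_0$ and $W$, so this martingale has a continuous version. Extend it to all times by
$$M_{n+s}=M_n+M_s\circ\tau_n,\qquad n\ge1,\ s\in[0,1].$$
By the Markov property, $M$ is a continuous martingale. Its bracket satisfies $\langle M\rangle_n=\sum_{j<n}\langle M\rangle_1\circ\tau_j$, and $\mathbb E_\mu\langle M\rangle_1=\delta$. Birkhoff's theorem and monotonicity give $\langle M\rangle_t/t\to\delta$ almost surely.

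If $\delta=0$, then $M\equiv0$. Otherwise the Dambis–Dubins–Schwarz theorem gives a Brownian motion $\beta$ with $M_t=\beta(\langle M\rangle_t)$. The clock $\langle M\rangle_t\sim\delta t$ is continuous, so the Brownian LIL applies. In both cases the two limits in (d) hold with $M$ in place of $S$.

**The difference is negligible.** Telescoping gives $M_n=S_n+u(X_n)-u(X_0)$. So for $t\in[n,n+1]$,
$$|S_t-M_t|\le|u(X_0)|+\chi\circ\tau_n,\qquad\text{where }\ \chi=|u(X_0)|+\sup_{s\le1}|S_s-M_s| .$$
Since $u,\psi\in L^2(\mu)$, Doob's inequality gives $\mathbb E_\mu\chi^2<\infty$. By stationarity, $\sum_n\mathbb P_\mu(\chi\circ\tau_n>c\sqrt n)<\infty$ for every $c>0$. The Borel–Cantelli lemma gives $S_t-M_t=o(\sqrt t)$ almost surely. This proves (d) under $\mathbb P_\mu$.

**Other initial laws.** Let $h(x)$ be the $\mathbb P_x$-probability that both limits in (d) hold. Since $S_{1+t}=S_1+S_t\circ\tau_1$, the Markov property gives $h=Ph$. By Lemma 3, $h(x)=\lim_nP^nh(x)=\mu(h)=1$ for every $x$. Integrating against $\nu$ finishes the proof. ∎

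**Remark (the likelihood ratio).** Lemma 1 also justifies the interpretation of $t\mathscr R_t$ as a log-likelihood ratio, for which [WXX] proves a separate martingale property. The time reversal of the stationary process is a weak solution of the equation with drift $\sigma\sigma^*\nabla\log\rho-B=B-\sigma\psi$ [HP]. By Lemma 1, both drifts have linear growth. Each of the two laws on $C([0,t];\mathbb R^d)$ therefore has the Girsanov density with respect to the law of $X_0+\sigma W$ [KS, Corollary 3.5.16 and §5.3.B]. The quotient of the forward density by the reversed one is $e^{t\mathscr R_t}$.
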